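\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Existence of Weighing Matrices of Orders Not Divisible by Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weight of a weighing matrix of order $n$ must be a square if $n$ is
odd, and a sum of two squares if $n\equiv2\pmod4$.
We show that these conditions are sufficient for all $n\ge(1+\eps)k$,
provided that the weight $k$ is large and is not a small multiple of a
prime or of the square of a prime.
It follows that, in every large order not divisible by $4$, almost all
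admissible weights occur.
For $n\equiv2\pmod4$, this is an asymptotic form of a conjecture of
Geramita and Wallis.
We also show that every square $k$ occurs as a weight in all orders
$n\ge Ck$, where $C$ is an absolute constant.
\end{abstract}

\section{Introduction}\label{Sec:1}

An $n\times n$ matrix $W$ with entries $0,\pm1$ is called a weighing
matrix of order $n$ and weight $k$, or a $W(n,k)$, if $WW^T=kI_n$.
When $n$ is not divisible by $4$, the weight is subject to arithmetic
restrictions (see~\cite{GS}).
If $n\equiv2\pmod4$, then $k$ is a sum of two squares, and
Geramita and Wallis~\cite{GW} conjectured in 1974 that every sum of two
squares $k<n$ occurs.
If $n$ is odd, then $k$ is a square and $(n-k)^2-(n-k)+1\ge n$, where
equality requires a projective plane.

Chan, Rodger and Seberry~\cite{CRS} treated small weights and small
orders, and Harada and Munemasa~\cite{HM} completed the classification for
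orders up to $15$ and order $17$.
For a fixed weight $k$, the above conditions are known to be sufficient
when $n$ is large (see~\cite{GS,Gh,WW}).
The proofs use direct sums of two matrices of essentially coprime orders,
which in general requires $n$ to be at least of the order of $k^2$.
Denser matrices are known for special parameters, for example from finite
fields~\cite{KPS,Paley,WW} and from Craigen's method of
weaving~\cite{Cweave}.
For orders divisible by $4$, Young~\cite{Young} recently constructed
partial Hadamard matrices with $n-O(n^{3/4})$ rows.

In this paper, we show that the arithmetic conditions are sufficient in an
asymptotically optimal range, for almost all weights.
Fix $\eps,\delta>0$, and let $k$ be a large integer such that no prime or
square of a prime dividing $k$ exceeds $k^{1-\delta}$.
We prove that a $W(n,k)$ exists for \emph{every} $n\ge(1+\eps)k$ if $k$ is
a square, and for \emph{every} even $n\ge(1+\eps)k$ if $k$ is a sum of two
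squares (Theorem~\ref{thm:main}).
Consequently, in each large order $n\equiv2\pmod4$, the conjecture of
Geramita and Wallis holds for all but a proportion $o(1)$ of the weights
concerned, and in each large odd order $n$, all but a proportion $o(1)$ of
the squares below $n$ are weights (Corollary~\ref{cor:almost}).
With no hypothesis on the factors of $k$, we obtain the range $n\ge Ck$ for
squares and the range $n\ge k^{1+o(1)}$ for sums of two squares.
The conjecture itself remains open.

Our matrices are products $AXB$ of three weighing matrices.
Craigen's weaving~\cite{Cweave} multiplies two direct sums of weighing
matrices placed in general position, and it passes on any lack of density
in the summands.
For example, a summand $W(7,4)$ forces seven rows of the other factor to
have disjoint supports, so that $n\ge7k/4$.
The point of using three factors is that a few sparse summands in the
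\emph{middle} factor cause no such loss.
We put the small prime factors of $k$ there.

Section~\ref{Sec:fam} provides the summands and treats the range
$n\ge k^{1+o(1)}$.
Section~\ref{Sec:Method} describes how the three factors are fitted
together in a prescribed order.
The main theorem and its consequences are proved in Section~\ref{Sec:main}.
Section~\ref{Sec:other} deals with the remaining square weights.

\section{Two families of weighing matrices}\label{Sec:fam}

\subsection{Notation and known matrices}

Let $\cN(w)$ denote the set of all $n$ for which a $W(n,w)$ exists.
Its elements are at least $w$.
Direct sums and Kronecker products show that $\cN(w)$ is closed under
addition and that $\cN(w)\cN(w')\subset\cN(ww')$.

We treat the two cases together by fixing $d\in\{1,2\}$.
A positive integer is called {\em admissible} if it is a square (when
$d=1$) or a sum of two squares (when $d=2$).
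For admissible $w$, let $\gamma(w)$ be the least element of $\cN(w)$ which
is congruent to $d$ modulo $2d$.
It exists by Lemma~\ref{lem:seed} below.

We use the following known results.
\begin{itemize}
\item[(K1)]
For every odd prime power $q$, there is a $W(q+1,q)$ with zero
diagonal~\cite{Paley}.
\item[(K2)]
For every prime power $q$, there is a $W(q^2+q+1,q^2)$~\cite{WW}.
\item[(K3)]
For every $g=2^i10^j$ $(i,j\ge0)$, there is a Golay pair of length $g$,
that is, two polynomials $F_1,F_2$ of degree $g-1$ with coefficients $\pm1$
such that $F_1(z)F_1(z^{-1})+F_2(z)F_2(z^{-1})=2g$~\cite{Turyn}.
\end{itemize}
Throughout, we write
\[
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
J=DE,\quad H=D+E,\quad H'=D-E.
\]
The matrices $D,E,J$ anticommute pairwise, and so do $H,H',J$.

\subsection{Orders not divisible by 4}

The second part of the next lemma uses the delays of Golay's classical
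recursion.

\begin{lem}\label{lem:seed}
\begin{itemize}
\item[\rm (i)]
If $d=1$ and $w=(u_1\cdots u_r)^2$ with prime powers $u_i$, then
\[
\gamma(w)\le w\prod_{i}(1+2/u_i).
\]
\item[\rm (ii)]
If $d=2$ and $w=q_1\cdots q_r$, where each $q_i$ is $2$ or a prime power
congruent to $1$ modulo $4$, then
\[
\gamma(w)\le \lambda_r\, w\prod_{q_i\ne2}(1+1/q_i),
\]
where $\lambda_0=2$, $\lambda_1=1$ and $\lambda_r=1+2^{1-r}$ for $r\ge2$.
\end{itemize}
In particular, $\gamma(w)=O(w\log^2 2w)$ for admissible $w$.
\end{lem}
\begin{proof}
Part (i) follows from (K2) by taking Kronecker products.

For (ii), let $C_i$ be $H$ if $q_i=2$, and the matrix in (K1) otherwise.
Its order is $2v_i$ with $v_i$ odd.
The cases $r=0,1$ are settled by $I_2$ and $C_1$, so let $r\ge2$.
Write $C_i=(C_i^{ee'})_{e,e'\in\{0,1\}}$ with blocks of order $v_i$, and
let $Z$ be the cyclic shift of odd order $\ell=2^{r-1}+1$.
On the space
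$\RR^2\otimes\RR^{v_1}\otimes\cdots\otimes\RR^{v_r}\otimes\RR^\ell$,
let $C_i$ act on the factors $\RR^2$ and $\RR^{v_i}$, and let
$\Delta_i=\mathrm{diag}(I,Z^{2^{i-1}})$ act on the factors $\RR^2$ and
$\RR^\ell$.
Then $W=C_1\Delta_1C_2\cdots\Delta_{r-1}C_r$ satisfies $WW^T=wI$.
Its $(e_0,e_r)$-block is
\[
\sum_{e_1,\dots,e_{r-1}\in\{0,1\}}
C_1^{e_0e_1}\otimes\cdots\otimes C_r^{e_{r-1}e_r}\otimes
Z^{e_1+2e_2+\cdots+2^{r-2}e_{r-1}}.
\]
The exponents of $Z$ are distinct modulo $\ell$, so the entries of $W$ are
$0,\pm1$.
The order of $W$ is $2v_1\cdots v_r\ell=\lambda_r\prod_i(2v_i)$, which is
$2$ modulo $4$.

For the last assertion, take the $u_i$, or the odd $q_i$, to be powers of
distinct primes. There are at most $\log_2w$ of them, and
$\prod_{j=2}^{r+1}(1+2/j)=(r+2)(r+3)/6$.
\end{proof}

\begin{lem}\label{lem:tight}
For every $\eta>0$, there is $\theta>0$ such that every sufficiently large
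admissible $w$ has a factorization $w=aw'$, with $a$ and $w'$ admissible,
$a\ge w^\theta$ and $\gamma(a)\le(1+\eta)a$.
\end{lem}
\begin{proof}
Choose $0<\theta\le1/4$ with $2^{1-1/(4\theta)}\le\eta/2$.
Put $e=2/d$, and write $w=M^e$ and $M=u_1\cdots u_s$, where
$u_1>\dots>u_s$ are powers of distinct primes.
Each $u_i^e$ is admissible.
If $d=2$, then each $u_i$ is a power of $2$ or is $1$ modulo $4$.

If $u_1\ge M^\theta$, take $a=u_1^e$.
Lemma~\ref{lem:seed} gives
\begin{equation}\label{eq:pp}
\gamma(a)\le(1+2a^{-1/2})a
\quad\text{for every admissible prime power $a$},
\end{equation}
which suffices.
Otherwise, let $r$ be least with $u_1\cdots u_r\ge M^{1/4}$, and take
$a=(u_1\cdots u_r)^e$.
Then $r\ge1/(4\theta)$ and $u_{r+1}\cdots u_s\ge M^{1/2}$.
The latter product divides $\mathrm{lcm}(1,\dots,u_r)$, so Chebyshev's
estimate gives $u_r\ge c\log M$ for an absolute constant $c>0$.
Since $r\le\log M/\log u_r$, we obtain
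$\sum_{i\le r}1/u_i\le r/u_r=O(1/\log\log M)$.
Lemma~\ref{lem:seed} now gives $\gamma(a)\le(1+\eta/2+o(1))a$.
\end{proof}

\subsection{Orders divisible by a power of 2}

The second family has arbitrary weight.
The idea of attaching Golay pairs to anticommuting matrices goes back to
Craigen~\cite{Csigned}.
The use of $o(\log w)$ pairs, turned into commuting matrices with disjoint
supports, appears in Young~\cite[Section 3]{Young}, who refers to related
work of Mark and of Kolpakov.
We give a complete proof of the statement needed here.

\begin{lem}\label{lem:Cl}
Let $s,t\ge1$ and $\nu=2^{t+2}$.
There are skew-symmetric signed permutation matrices $L_1,\dots,L_s$ of
order $2^s\nu$, pairwise anticommuting and with disjoint supports, and a
symmetric weighing matrix $K$ of order $2^s\nu$ and weight $2^s(\nu-2)$
which commutes with every $L_i$.
\end{lem}
\begin{proof}
Consider the Clifford algebra with anticommuting generators
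$e_1,\dots,e_s$, where $e_i^2=-1$, and its basis of $2^s$ monomials.
Let $L_i'$ and $R_i$ be the matrices of left and right multiplication by
$e_i$.
They are skew-symmetric signed permutation matrices.
The $L_i'$ anticommute pairwise, have disjoint supports and commute with
all $R_j$.
The matrix $G=(I+R_1)\cdots(I+R_s)$ has entries $\pm1$ and satisfies
$GG^T=2^sI$.
Thus $G_\pm=(G\pm G^T)/2$ are $(0,\pm1)$-matrices with disjoint supports.
They commute with each other and with all $L_i'$, and $G_+^2-G_-^2=2^sI$.

Define $S_0=(0)$ and $S_{j+1}=S_j\otimes H+I\otimes J$.
By induction, $S_t$ is a skew-symmetric $W(2^t,2^t-1)$ which anticommutes
with $H^{\otimes t}$.
Put
\[
Y_-=D\otimes S_t\otimes H+J\otimes H^{\otimes t}\otimes H',\qquad
Y_+=(E\otimes I)Y_-.
\]
The two summands of $Y_-$ are skew-symmetric, anticommute and have disjoint
supports. Hence $Y_-$ is a skew-symmetric $W(\nu,\nu-2)$.
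Since $E\otimes I$ anticommutes with $Y_-$, the matrix $Y_+$ is a symmetric
$W(\nu,\nu-2)$ which anticommutes with $Y_-$.
Now $K=G_+\otimes Y_++G_-\otimes Y_-$ is a symmetric $(0,\pm1)$-matrix with
\[
K^2=(\nu-2)(G_+^2-G_-^2)\otimes I=2^s(\nu-2)I,
\]
and it commutes with $L_i=L_i'\otimes I_\nu$.
\end{proof}

\begin{prop}\label{prop:even}
Let $0<\delta\le1/2$.
For every sufficiently large integer $w$, there is a power of two $h$ with
$8\le h\le w^\delta$ such that $\cN(w)$ contains every multiple $n$ of $h$
with $n\ge w+w^{1-\delta/4}$.
\end{prop}
\begin{proof}
Since $\log10/\log2$ is irrational, the ratio of consecutive numbers of the
form $2^i10^j$ tends to $1$.
Greedy subtraction therefore writes every integer in $[0,w]$ as a sum of
$o(\log w)$ such numbers.

Let $s=\lceil(\delta/3)\log_2w\rceil$, let $\nu$ be the power of two in
$(w^{\delta/3}/2,w^{\delta/3}]$, and put $h=2^{s+3}\nu$.
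Then $h\le16w^{2\delta/3}\le w^\delta$.
Write
\[
w=16\cdot2^s(\nu-2)\,y+16r+r_0,\qquad 0\le r<2^s(\nu-2),\quad 0\le r_0<16.
\]
Let $n=h\ell\ge w+w^{1-\delta/4}$.
For large $w$ we have
\[
2h(y+r)\le \frac{\nu}{\nu-2}\,w+h^2
= w+O(w^{1-\delta/3})+O(w^{2/3})<n,
\]
so that $\ell>2(y+r)$.

By (K3), choose $o(\log w)$ Golay pairs of total length $y$, and
$o(\log w)$ further pairs of total length $r$.
Multiply each pair by a power of $z$, so that the exponents of different
pairs occupy disjoint intervals in $\{1,\dots,y+r\}$.
Then substitute the cyclic shift of order $\ell$ for $z$.
For each resulting circulant $F$, put
\[
M_\pm(F)=I_2\otimes(F+F^T)\pm J\otimes(F-F^T).
\]
These are symmetric $(0,\pm1)$-matrices, they all commute, and
\[
M_+(F)^2+M_-(F)^2=8I_2\otimes FF^T.
\]
A pair of length $g$ thus gives four matrices whose squares sum to $16gI$.
Take their Kronecker products with the four permutation matrices of the
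regular representation of $\ZZ_2^2$, one for each.
Altogether we obtain $o(\log w)$ commuting symmetric $(0,\pm1)$-matrices
$M_i$ of order $8\ell$, with zero diagonals and pairwise disjoint supports.
The squares of those coming from $y$ sum to $16yI$, and the squares of
those coming from $r$ sum to $16rI$.

For large $w$, we may index the $M_i$ by elements of $\{1,\dots,s\}$ and
still have $r_0$ unused indices.
With the matrices of Lemma~\ref{lem:Cl}, let $W$ be the sum of the
following terms:
$L_iK\otimes M_i$ for each $M_i$ coming from $y$,
$L_i\otimes M_i$ for each $M_i$ coming from $r$,
and $L_i\otimes I$ for $r_0$ unused indices $i$.
These terms have disjoint supports, are skew-symmetric and anticommute
pairwise.
Hence $W$ is a $(0,\pm1)$-matrix of order $2^s\nu\cdot8\ell=n$ with
\[
WW^T=\bigl(2^s(\nu-2)\cdot16y+16r+r_0\bigr)I=wI.
\qedhere
\]
\end{proof}

Direct sums of the two families give the following.

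\begin{thm}\label{thm:all}
For every $\delta>0$, there is a constant $C_\delta$ such that, for every
admissible $w$, the set $\cN(w)$ contains all multiples $n$ of $d$ with
$n\ge C_\delta w^{1+\delta}$.
\end{thm}
\begin{proof}
We may assume that $\delta\le1$.
For large $w$, take $h\le w^{\delta/2}$ from Proposition~\ref{prop:even}.
Since $\gamma(w)/d$ is odd, there is $0\le j<h$ with
$n\equiv j\gamma(w)\pmod h$.
If $n\ge w^{1+\delta}$, then $n-j\gamma(w)\ge2w$ by Lemma~\ref{lem:seed},
and hence $n\in\cN(w)$.

For each of the finitely many remaining $w$, the matrix $L_1+\dots+L_w$ of
Lemma~\ref{lem:Cl} has weight $w$, and its order is a power of two.
The greatest common divisor of this order and $\gamma(w)$ is $d$.
So $\cN(w)$ contains all large multiples of $d$.
\end{proof}

\begin{lem}\label{lem:sum}
Let $0<\delta\le1/2$, and let $a$ be admissible and sufficiently large in
terms of $\delta$.
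Suppose that $a^{-\delta/4}\le\eta\le1$ and $\gamma(a)\le(1+\eta)a$.
Then every multiple $S$ of $d$ with $S\ge a^{1+2\delta}$ is a sum of
elements of $\cN(a)$, none of which exceeds $(1+3\eta)a$.
\end{lem}
\begin{proof}
Take $h\le a^\delta\le\eta a/2$ from Proposition~\ref{prop:even}.
As above, subtracting fewer than $h$ copies of $\gamma(a)$ from $S$ leaves
a multiple $S'$ of $h$, and $S'\ge a^{1+2\delta}/2$.
Put $t=\lfloor S'/((1+2\eta)a)\rfloor$.
Then $t\ge6/\eta$, so $(1+2\eta)a\le S'/t\le(1+5\eta/2)a$.
Split $S'$ into $t$ multiples of $h$, each within $h$ of $S'/t$.
They lie in $[(1+\eta)a,(1+3\eta)a]$, and they belong to $\cN(a)$ by
Proposition~\ref{prop:even}.
\end{proof}

\section{Construction method}\label{Sec:Method}

Let $X$ be a weighing matrix whose rows are partitioned into classes, and
whose columns are also partitioned into classes.
We say that $X$ is {\em separated} if the submatrix formed by any row class
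and any column class has at most one nonzero entry.
Every weighing matrix is separated with respect to the partitions into
singletons.

\begin{lem}\label{lem:AXB}
Suppose that there is a separated $W(n,x)$ in which the size of every row
class belongs to $\cN(a)$ and the size of every column class belongs to
$\cN(b)$.
Then there is a $W(n,axb)$.
\end{lem}
\begin{proof}
Let $X$ be the given matrix.
Let $A$ be a direct sum of weighing matrices of weight $a$, one on each row
class, and let $B$ be a direct sum of weighing matrices of weight $b$, one
on each column class.
Then $(AXB)(AXB)^T=axbI$.
In the sum $(AXB)_{ij}=\sum_{u,v}A_{iu}X_{uv}B_{vj}$, only $u$ in the class
of $i$ and $v$ in the class of $j$ contribute.
Thus at most one term is nonzero.
\end{proof}

An {\em $(N,\rho)$-tile} of weight $x$ is a separated $W(N\rho,x)$ with $N$
row classes and $N$ column classes, all of size $\rho$.
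A row class contains $\rho x$ nonzero entries, which lie in distinct column
classes. Hence $N\ge\rho x$.

\begin{lem}\label{lem:tile}
\begin{itemize}
\item[\rm (i)]
For all large $x$, there is an $(N,1)$-tile of weight $x$ with
$N\le(1+2x^{-1/8})x$.
\item[\rm (ii)]
For every $\eta>0$, there is a constant $C$ such that every $x\ge1$ is the
weight of an $(N,\rho)$-tile with $\rho\le C$ and $N\le(1+\eta)\rho x$.
\item[\rm (iii)]
An $(N,\rho)$-tile gives a $(tN,t\rho)$-tile of the same weight for every
positive integer $t$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from Proposition~\ref{prop:even} with $\delta=1/2$.

By (i), it suffices to prove (ii) for each fixed $x$.
For $x=1$ take the matrix $(1)$.
The Kronecker product of an $(N,\rho)$-tile and an $(N',\rho')$-tile is an
$(NN',\rho\rho')$-tile, so we may assume that $x$ is a prime.
For $x=2$ take $H$.
For odd $x$, consider a projective space over $\FF_x$ with $N$ points.
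Each point lies on $\rho=(N-1)/x$ lines.
For each line, take a $W(x+1,x)$ with zero diagonal whose rows and columns
are indexed by the points of that line.
Form the direct sum, and group its rows and its columns according to the
indexing point.
Since two points lie on exactly one line, this is an $(N,\rho)$-tile.
We have $N/(\rho x)=N/(N-1)$, which tends to $1$ with the dimension.

For (iii), form the direct sum of $t^2$ copies $X_{ij}$ $(1\le i,j\le t)$
of the tile.
For fixed $i$, merge corresponding row classes of $X_{i1},\dots,X_{it}$.
For fixed $j$, merge corresponding column classes of $X_{1j},\dots,X_{tj}$.
\end{proof}

The following is a standard case of the Gale--Ryser theorem.

\begin{lem}\label{lem:GR}
Let $(r_i)$ and $(s_j)$ be finite sequences of nonnegative integers with
the same sum $\Sigma>0$.
If $r_is_j\le\Sigma$ for all $i,j$, then there is a $(0,1)$-matrix with row
sums $r_i$ and column sums $s_j$.
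\end{lem}
\begin{proof}
The matrix $(r_is_j/\Sigma)$ has these sums and has entries in $[0,1]$.
Apply the integrality theorem for network flows.
\end{proof}

We now build the middle factor.
It consists mostly of tiles, which provide the density.
A small proportion of other summands allows us to reach every order and to
adjust the sizes of the classes.

\begin{prop}\label{prop:method}
Let $a,x,b$ and $f\ge2$ be positive integers, and let $\alpha\ge a$ and
$\beta\ge b$.
Suppose that there is an $(N,\rho)$-tile of weight $x$ with $8\mid N$, and
that the following conditions hold.
\begin{itemize}
\item[\rm (i)]
Every multiple of $d$ which is at least $aN$ is a sum of elements of
$\cN(a)$ not exceeding $\alpha$, and the same holds with $b,\beta$ in place
of $a,\alpha$.
\item[\rm (ii)]
Every multiple of $d$ in $[N/4,N/2]$ belongs to $\cN(x)$.
\item[\rm (iii)]
$a\ge4f^2\rho^2$ and $b\ge4f^2\rho^2$.
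\end{itemize}
Then $\cN(axb)$ contains every multiple $n$ of $d$ with
\begin{equation}\label{eq:range}
n\ge\Bigl(\frac{f+1}{f-1}\Bigr)^2\frac{\alpha\beta N}{\rho}.
\end{equation}
\end{prop}
\begin{proof}
Put
\[
u=\Bigl\lceil\frac{\beta}{(f-1)\rho}\Bigr\rceil,\qquad
v_0=\Bigl\lceil\frac{\alpha}{(f-1)\rho}\Bigr\rceil,\qquad
Q=(f-1)\rho N.
\]
For $v\ge v_0$, consider an array of cells $(i,j)$ with $1\le i\le fu$ and
$1\le j\le fv$.
Call a cell {\em light} if $i\equiv j\pmod f$, and {\em heavy} otherwise.
In each heavy cell place a copy of the tile.
In each light cell place a weighing matrix of weight $x$ whose order is a
multiple of $d$ in $[N/4,N/2]$, with singleton classes.
Let $X$ be the direct sum of all these matrices.

We first show that $X$ can be given order $n$.
There are $fuv$ light cells and $(f-1)fuv$ heavy cells.
By (ii), the order of $X$ can be any multiple of $d$ in the interval
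\[
\bigl[\,fuv(Q+N/4),\ fuv(Q+N/2)\,\bigr].
\]
By (iii), we have $v\ge4f\rho$, so $Q+N/4\le f\rho N\le vN/4$.
Hence the intervals for $v$ and $v+1$ overlap.
Also by (iii), the rounding in the definitions of $u$ and $v_0$ increases
each of them by a factor of at most $1+1/f$.
The first interval therefore starts at a number not exceeding
\[
f^2\rho N\,uv_0\le
\Bigl(\frac{f+1}{f-1}\Bigr)^2\frac{\alpha\beta N}{\rho}.
\]
So we may fix $v$ and the light matrices such that $X$ has order $n$.

Next we merge classes.
Fix a row of the array.
It has $m=(f-1)v$ heavy cells, where $m\rho\ge\alpha$, and $v$ light cells.
Let $\Lambda$ be the sum of the orders of its light matrices.
The number of rows of $X$ in these cells is $S=m\rho N+\Lambda$.
It is a multiple of $d$, and
\begin{equation}\label{eq:S}
S\ge\alpha N,\qquad
\frac{\Lambda}{S}\ge\frac{vN/4}{vf\rho N}=\frac1{4f\rho}.
\end{equation}
By (i), write $S=\sum_l\alpha_l$ with $\alpha_l\in\cN(a)$ and
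$a\le\alpha_l\le\alpha$.
Round each number $\alpha_lmN/S$ up or down to an integer $t_l$, in such a
way that $\sum_lt_l=mN$.
Put $r_l=\alpha_l-\rho t_l$.
Then
\[
\sum_lr_l=\Lambda,\qquad |r_l-\alpha_l\Lambda/S|\le\rho.
\]
By (iii) and (\ref{eq:S}), we have $\alpha_l\Lambda/S\ge\rho$, and
therefore
\[
0\le r_l\le2\alpha\Lambda/S\le2\Lambda/N.
\]
Moreover $0\le t_l\le m$, because $\alpha_lmN/S\le\alpha/\rho\le m$.

Apply Lemma~\ref{lem:GR} to $(t_l)$ and the sequence consisting of $m$
copies of $N$.
This distributes the row classes of the heavy cells among the indices $l$,
so that $l$ receives $t_l$ classes, all from different cells.
Apply the lemma again to $(r_l)$ and the orders of the light matrices,
which are at most $N/2$.
This distributes the rows of the light cells so that $l$ receives $r_l$
rows, all from different cells.
Merge everything received by $l$ into one new class.
Its size is $\rho t_l+r_l=\alpha_l$, and it contains at most one old class
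from each cell.

Do this for every row of the array.
Do the same with the columns of $X$ for every column of the array, using
$b,\beta,u$ in place of $a,\alpha,v$.
Take a new row class from the $i$-th row of the array and a new column
class from the $j$-th column.
A nonzero entry of the corresponding submatrix of $X$ must lie in the
summand in the cell $(i,j)$.
Each of the two new classes contains at most one old class of that summand,
so there is at most one such entry.
Thus $X$ is separated with respect to the new classes, and
Lemma~\ref{lem:AXB} gives the result.
\end{proof}

\section{Weighing matrices of weight close to the order}\label{Sec:main}

We first combine Proposition~\ref{prop:method} with the results of
Section~\ref{Sec:fam}.
Note that nothing is assumed about $\gamma(x)$.

\begin{lem}\label{lem:comb}
Let $0<\delta\le1/3$ and $C\ge1$, and let $k$ be sufficiently large in
terms of $\delta$ and $C$.
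Suppose that $k=axb$ with $a,x,b$ admissible and $a,b\ge k^\delta$.
Let $k^{-\delta^2/40}\le\eta\le1$.
Suppose that $\gamma(a)\le(1+\eta)a$ and $\gamma(b)\le(1+\eta)b$, and that
there is an $(N_1,\rho_1)$-tile of weight $x$ with $\rho_1\le C$ and
$N_1\le(1+\eta)\rho_1x$.
Then $\cN(k)$ contains every multiple $n$ of $d$ with
$n\ge(1+3\eta)^5k$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:tile}~(iii) with $t=8\lceil k^{\delta/4}\rceil$.
We obtain an $(N,\rho)$-tile with
\[
8\mid N,\qquad k^{\delta/4}\le\rho\le16Ck^{\delta/4},\qquad
\rho x\le N\le(1+\eta)\rho x.
\]
Put $\alpha=(1+3\eta)a$, $\beta=(1+3\eta)b$ and $f=\lceil1/\eta\rceil+1$.
We check the conditions of Proposition~\ref{prop:method}.

We have $aN\ge a^{1+\delta/4}$ and
$a^{-\delta/32}\le k^{-\delta^2/32}\le\eta$, and similarly for $b$.
So (i) follows from Lemma~\ref{lem:sum}, applied with $\delta/8$ in place
of $\delta$.
Since $x\le k$ and $N/4\ge k^{\delta/4}x/4$, condition (ii) follows from
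Theorem~\ref{thm:all}, again applied with $\delta/8$.
Condition (iii) holds because
$4f^2\rho^2=O(k^{\delta^2/20+\delta/2})$.
Finally, the right-hand side of (\ref{eq:range}) is at most
$(1+2\eta)^2(1+3\eta)^2(1+\eta)k$.
\end{proof}

\begin{thm}\label{thm:main}
For all $\eps,\delta>0$, there is $k_0$ with the following property.
Let $k\ge k_0$, and suppose that no prime or square of a prime dividing $k$
exceeds $k^{1-\delta}$.
\begin{itemize}
\item[\rm (i)]
If $k$ is a square, then a $W(n,k)$ exists for every $n\ge(1+\eps)k$.
\item[\rm (ii)]
If $k$ is a sum of two squares, then a $W(n,k)$ exists for every even
$n\ge(1+\eps)k$.
\end{itemize}
\end{thm}
\begin{proof}
Take $d=1$ in (i) and $d=2$ in (ii).
We may assume that $\delta\le1/3$.
Choose $0<\eta\le1$ with $(1+3\eta)^5\le1+\eps$.

The integer $k$ is a product of admissible factors, each a prime or the
square of a prime, and so each at most $k^{1-\delta}$.
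If one of them is at least $k^\delta$, call it $k_1$.
Otherwise, multiply these factors together until the product $k_1$ first
reaches $k^\delta$, so that $k_1\le k^{2\delta}\le k^{1-\delta}$.
In both cases $k=k_1k_2$, with $k_1,k_2$ admissible and at least
$k^\delta$.

Applying Lemma~\ref{lem:tight} to $k_1$ and to $k_2$, we obtain $k=axb$
with admissible factors, where $a,b\ge k^{\theta\delta}$,
$\gamma(a)\le(1+\eta)a$ and $\gamma(b)\le(1+\eta)b$.
Here $\theta\le1/4$ depends only on $\eta$.
Lemma~\ref{lem:tile}~(ii) provides a tile of weight $x$, with $C$ depending
only on $\eta$.
The result follows from Lemma~\ref{lem:comb}, applied with $\theta\delta$
in place of $\delta$.
\end{proof}

The factor $1+\eps$ cannot be replaced by $1$, since
$n-k\ge\sqrt k$ for odd $n>1$.
For weights with three large factors, the method gives an error term of
power type.

\begin{thm}\label{thm:power}
Let $0<\delta\le1/3$.
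Suppose that $k=axb$, where $a,x,b$ are admissible and at least $k^\delta$,
and $a,b$ are prime powers.
If $k$ is sufficiently large in terms of $\delta$, then a $W(n,k)$ exists
for every multiple $n$ of $d$ with $n\ge k+k^{1-\delta^2/50}$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:comb} with $\eta=k^{-\delta^2/40}$ and $C=1$.
Its hypotheses hold by (\ref{eq:pp}) and Lemma~\ref{lem:tile}~(i).
\end{proof}

We now fix the order and count the weights.
By Landau's theorem~\cite{Landau}, the number of sums of two squares up to
$y$ is asymptotic to a positive constant times $y/\sqrt{\log y}$.

\begin{cor}\label{cor:almost}
As $n\to\infty$ through odd integers, a $W(n,k)$ exists for all but
$o(\sqrt n)$ of the squares $k\le n$.
As $n\to\infty$ through integers congruent to $2$ modulo $4$, a $W(n,k)$
exists for all but $o(n/\sqrt{\log n})$ of the sums of two squares
$k\le n$.
In both cases, the proportion of admissible weights which occur tends
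to~$1$.
\end{cor}
\begin{proof}
Fix $\eps>0$ and $0<\delta\le1/8$.
Among the admissible $k\le n$, those with $k\le n^{1-\delta}$ or
$k>n/(1+\eps)$ form a proportion at most $\eps+o(1)$.
By Theorem~\ref{thm:main}, any other admissible $k$ which does not occur is
divisible by a prime, or the square of a prime, exceeding $n^{1-2\delta}$.

If $d=1$, then $\sqrt k$ has a prime factor $p>n^{1/2-\delta}$.
By Mertens' theorem, the number of such $k$ is at most
\[
\sum_{n^{1/2-\delta}<p\le\sqrt n}\frac{\sqrt n}{p}
=\bigl(O(\delta)+o(1)\bigr)\sqrt n.
\]
Let $d=2$.
Only $O(n^{5/8})$ integers up to $n$ are divisible by a square exceeding
$n^{3/4}$.
The remaining $k$ have the form $cp$, where $p>n^{1-2\delta}$ is a prime
and $c\le n^{2\delta}$.
Since $p\nmid c$, the integer $c$ is a sum of two squares.
By Chebyshev's estimate, Landau's theorem and partial summation, the number
of these $k$ is
\[
O\Bigl(\frac n{\log n}\sum_c\frac1c\Bigr)
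=O\Bigl(\frac n{\log n}\bigl(1+\sqrt{\delta\log n}\bigr)\Bigr).
\]
Letting $\eps$ and $\delta$ tend to $0$ completes the proof.
\end{proof}

\section{Other weights}\label{Sec:other}

In this section, $d=1$.
We show that a linear bound holds for every square weight.
The weights not covered by Theorem~\ref{thm:main} are handled by the
following matrices.
For $e=0$ they are the well-known conference matrices obtained from the
parallel classes of an affine plane.
A related use of orthogonal arrays appears in~\cite{KPS}.

\begin{lem}\label{lem:plane}
Let $p$ be an odd prime, and let $e$ be even with $0\le e\le p+1$.
Then there is a $W(p^2+ep+1,p^2)$.
\end{lem}
\begin{proof}
Let $\ell_1,\dots,\ell_{p+1}$ be pairwise non-proportional nonzero linear
forms on $\FF_p^2$.
Choose signs $\sigma_i=\pm1$ $(e<i\le p+1)$ with sum $0$.
Let $\chi$ be the quadratic character of $\FF_p$, with $\chi(0)=0$.
Index rows and columns by the points $y\in\FF_p^2$, the pairs $(i,c)$ with
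$1\le i\le e$ and $c\in\FF_p$, and a symbol $\infty$.
Define a symmetric matrix $W$ by
\begin{gather*}
W_{y,y'}=\sum_{i>e,\ \ell_i(y)=\ell_i(y')}\sigma_i,\qquad
W_{y,(i,c)}=\chi(\ell_i(y)-c),\\
W_{(i,c),(i,c')}=1,\qquad W_{y,\infty}=1,
\end{gather*}
with all other entries zero.
Its entries are $0,\pm1$, since two distinct points determine one parallel
class and $\sum\sigma_i=0$.

Let $V_i$ be the space of functions $\phi\circ\ell_i$ on $\FF_p^2$ with
$\sum_c\phi(c)=0$.
The spaces $V_i$ and the constants give an orthogonal decomposition of the
functions on $\FF_p^2$.
For $i>e$, the matrix $W$ acts on $V_i$ as $p\sigma_i$.
For $i\le e$, let $V_i'$ be the space of functions on $\{i\}\times\FF_p$
with sum zero, and put $\Gamma=(\chi(c'-c))_{c',c}$.
Then $W$ maps $\phi\circ\ell_i$ to $p\Gamma^T\phi\in V_i'$, and it maps
$\psi\in V_i'$ to $(\Gamma\psi)\circ\ell_i$.
Since $\Gamma\Gamma^T$ and $\Gamma^T\Gamma$ act as $p$ on functions with
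sum zero, $W^2$ acts as $p^2$ on $V_i\oplus V_i'$.
The indicator of $\{i\}\times\FF_p$ is an eigenvector with eigenvalue $p$.
Finally, $W$ maps the indicator of $\infty$ to that of $\FF_p^2$, and the
latter to $p^2$ times the former.
Hence $W^2=p^2I$.
\end{proof}

\begin{thm}\label{thm:linear}
There is an absolute constant $C$ such that a $W(n,m^2)$ exists for all
$m\ge1$ and all $n\ge Cm^2$.
In particular, for odd $n$ and $k\le n/C$, a $W(n,k)$ exists if and only if
$k$ is a square.
\end{thm}
\begin{proof}
Call $m$ {\em smooth} if $p^2\le m$ for every prime $p\mid m$.
By Theorem~\ref{thm:main} with $\eps=1$ and $\delta=1/2$, a $W(n,m^2)$
exists for all $n\ge2m^2$ when $m$ is large and smooth.
In particular, $\gamma(m^2)=O(m^2)$ for smooth $m$.

Given any $m$, repeatedly remove a prime factor whose square exceeds the
current value.
This gives $m=p_1\cdots p_rm'$ with $m'$ smooth and
$p_i>p_{i+1}\cdots p_rm'\ge2^{r-i}$.
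Thus $\sum_i1/p_i\le2$.
By (K2) and Kronecker products, there is an absolute constant $C_1$ such
that $\gamma(m^2)\le C_1m^2$ for all $m$.

By Theorem~\ref{thm:all}, we may now assume that $m$ is large, and by the
first paragraph we may assume that $m=pc$ with a prime $p>\sqrt m$.
Proposition~\ref{prop:even} with $\delta=1/4$ gives a power of two
$h\le\sqrt m<p$ such that $\cN(m^2)$ contains all multiples of $h$ which
are at least $2m^2$.
By Lemma~\ref{lem:plane}, the numbers
\[
\gamma(c^2)(p^2+ep+1)\qquad(e=0,2,\dots,h-2)
\]
belong to $\cN(m^2)$.
They are at most $2C_1m^2$, and they represent all even residues modulo
$h$, since $\gamma(c^2)p$ is odd.
Let $n\ge(3C_1+2)m^2$.
Subtract $\gamma(m^2)$ if $n$ is odd, and then subtract one of the above
numbers, so as to leave a multiple of $h$.
This multiple is at least $2m^2$, and hence $n\in\cN(m^2)$.
\end{proof}

Table~\ref{Tab:sum} collects the ranges obtained.
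It refers to all orders $n$ when $k$ is a square, and to all even orders
$n$ when $k$ is a sum of two squares.

\begin{table}[thb]
\caption{Existence of a $W(n,k)$ for large $k$}
\label{Tab:sum}
\begin{center}
{\small
\begin{tabular}{l|l|l}
\noalign{\hrule height0.8pt}
\multicolumn{1}{c|}{Weights $k$} & \multicolumn{1}{c|}{Orders} &
\multicolumn{1}{c}{References}\\
\hline
no divisor $p$ or $p^2$ above $k^{1-\delta}$ & $n\ge(1+\eps)k$ &
Theorem~\ref{thm:main}\\
three large factors, two of them prime powers & $n\ge k+k^{1-\delta^2/50}$ &
Theorem~\ref{thm:power}\\
all squares & $n\ge Ck$ & Theorem~\ref{thm:linear}\\
all sums of two squares & $n\ge C_\delta k^{1+\delta}$ &
Theorem~\ref{thm:all}\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

\begin{rem}
The method needs two large admissible factors of $k$.
It does not give the range $n\ge(1+\eps)k$ when $k$ is a small multiple of
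a prime or of the square of a prime.
It also says nothing about the extreme cases of conference matrices and
projective planes.
\end{rem}

\end{document}
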